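\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thr}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{prp}{Proposition}
\newtheorem{mlem}{Main Lemma}\renewcommand\themlem{\unskip}
\newcommand\prf{\paragraph{Proof.}}\newcommand\qed{\hfill$\blacksquare$}
\newcommand\trm[1]{{\bf\em #1}}
\newcommand\K{{\mathbf K}}\newcommand\M{{\mathbf M}}\newcommand\I{{\mathbf I}}
\newcommand\ch{{\mathcal H}}\newcommand\F{{\mathbb F}}
\newcommand\lel{\lesssim}\newcommand\gel{\gtrsim}
\begin{document}

\title{\vspace*{-3pc}Occam Gap for a Few Examples:\\
Random Oracles Change Complexity Profiles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Muchnik and Romashchenko conjectured that an oracle independent of some given
strings cannot change, beyond logarithmic terms, the complexity profiles
obtainable by adjoining further strings to them. We refute this in nearly the
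strongest possible form. For each $\varepsilon>0$ there are pairs of $n$-bit
strings for which almost all oracles change such profiles by
$n^{1-\varepsilon}$; the number of adjoined strings depends only on
$\varepsilon$. The cause is the exceptional term in Levin's Occam bound.
For each $k\ge4$, the programs that fit $k$ input--output examples of $n$ bits can
together be $2^{\Omega(n^{1-2/(k-1)})}$ times more probable than the simplest of
them. The examples are a transcript of a probabilistically checkable proof.
\end{abstract}

\section{Introduction.}

An unknown rule is tried on inputs $x_1,\dots,x_k$ and returns $y_1,\dots,y_k$.
The surviving hypotheses form the set $D$ of programs that map each $x_i$ to
$y_i$. Occam's Razor judges the data by the simplest member of $D$.
Solomonoff's approach \cite{S} judges them by the universal probability $\M(D)$
of all members together. Call the difference between $\min_{z\in D}\K(z)$ and
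$-\log\M(D)$ the \trm{Occam gap}. For one example, the coding theorem makes it
negligible. Levin \cite{L}, following joint work with Epstein \cite{EL}, bounded
the gap of any finite set $D$ by its information $\I(D:\ch)$ about the halting
sequence.

A set that needs this term is easy to make: delete the compressible strings
from $\{0,1\}^n$. But that set is defined by a long list of exceptions. The sets
met in algorithmic information theory are more often defined by a few
inequalities between the complexities of $z$ and of some given strings. Such
inequalities prescribe no method of decoding, and it is hard to see how they
could enforce a list of exceptions.

This is tied to a basic question about relativization. If $\M(D)=2^{-b}$, a random
oracle supplies a sample of about $2^b$ hypotheses that meets $D$. So the oracle
closes the gap: relative to it, some member of $D$ has a $b$-bit name. Yet the
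oracle has no information about the data, and one expects it to be useless.
To make this precise, let the \trm{profile} of a tuple be the list of the
complexities of its subtuples. Many questions of the theory, such as extraction of
common information or coding in a network, ask which profiles can be reached by
adjoining strings to a given tuple. Muchnik and Romashchenko \cite{MR} proposed
that an independent oracle never affects the answer. With $n$ bounding all
lengths, and the number of strings fixed, their conjecture asserts in particular:

\begin{quote}\em
If a string $\alpha$ has $O(\log n)$ information about a tuple $u$, then for every
tuple $z$ there is a tuple $z'$ such that the profile of $(u,z')$ is within
$O(\log n)$ of the profile of $(u,z)$ given $\alpha$.
\end{quote}

They proved this for stochastic $u$, and showed for all $u$ that such an oracle
does not help to extract common information. Romashchenko and Zimand \cite{RZ}
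record the conjecture as unproven even for pairs. Related questions appear in the
survey \cite{RSZ}.

\paragraph{The present paper} shows that the conjecture is false, and that the
error can be almost as large as the strings themselves. Fix $k\ge4$.
Theorem~\ref{T1} gives $k$ examples of length $n$ with Occam gap
$\Omega(n^{1-2/(k-1)})$. The gap persists if hypotheses may use that many bits of
advice on each example. Theorem~\ref{T2} concludes that a random oracle changes
the reachable profiles by the same amount. This happens for a $2k$-tuple with one
adjoined string, and also for a {\em pair} with $2k+1$ adjoined strings.

A pair is the smallest possible counterexample: one string can be replaced by its
shortest program, which is stochastic. The exponent tends to $1$ with $k$, and no
gap can exceed $O(n)$. We do not determine whether a linear gap occurs for some
fixed $k$, and we claim nothing about a pair with a single adjoined string. Our
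examples carry much information about $\ch$, as they must
(Proposition~\ref{P1}), so they agree with Levin's view that such data cannot be
physically produced. They show that his halting term is needed, up to a power
arbitrarily close to $1$, even for sets defined by a fixed number of examples.

The idea is to blacklist all short hypotheses, and to pose questions that a
blacklisted hypothesis can answer only by rare luck. The obstacle is that the
answers must fit a noticeable share of the other hypotheses. So the blacklist has
to be much longer than the list of all possible answers, and the questions must
verify that a hypothesis is off the blacklist without learning which one it is.
Probabilistically checkable proofs can do this.

\vspace{1pc}
The proof-checking tools below are adapted from that field.
Composition comes from \cite{ArS,ALMSS}, and checking a separately encoded input
from \cite{BGHSV,DR}. Lemma~\ref{L1} is a version of the recursive readers of
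Dinur, Fischer, Kindler, Raz and Safra \cite{DFKRS}; see also \cite{RS,DHK}.
Certifying zeros of a polynomial by quotients is used in \cite{BS,PST}.
We prove the versions we need, except for the low-degree test of Arora and Sudan
\cite{AS}. The limit $n^{1-\varepsilon}$ of our method is the one met in
\cite{DFKRS} on the way to the sliding scale conjecture of \cite{BGLR}.
The shortest program fitting two examples was studied by Muchnik and Vereshchagin
\cite{MV}. A game proof of the Occam bound is in \cite{MSV}, and \cite{SUV} has the
general background.

\section{Conventions and Tools.}

Logarithms are binary and $|x|$ is the length of $x$. The relation $a\lel b$ means
$a\le b+O(\log n)$, and $a\sim b$ means $a\lel b\lel a$. Constants may depend on
the number of strings involved.

$U_y(p)$ is the output of the universal prefix machine on program $p$ and auxiliary
input $y$. It simulates any prefix machine when a fixed string is put before $p$.
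\trm{Complexity} is $\K(x|y)=\min\{|p|:U_y(p)=x\}$. \trm{Universal probability} is
$\M(D)=\sum_{z\in D}2^{-\K(z)}$. \trm{Information} is $\I(x:y)=\K(x)-\K(x|y)$, also
when $y$ is the halting sequence $\ch$. We use two standard facts without comment.
For strings of complexity $O(n)$, $\K(x,y|w)\sim\K(x|w)+\K(y|x,w)$. If a set of
size at most $2^m$, $m=O(n)$, can be enumerated from $w$, its members have
$\K(x|w)\lel m$.

The \trm{profile} of a tuple \trm{given} $\alpha$ lists $\K(v|\alpha)$ for its
nonempty subtuples $v$. The \trm{distance} between two profiles is the largest
difference of corresponding entries. If it is $\Delta$, and the entries are $O(n)$,
then corresponding conditional complexities differ by $\lel2\Delta$.

$\F$ is a prime field of size $q$, and degree means total degree.
The \trm{agreement} of two functions is the fraction of points where they are equal.
We need three facts about polynomials on $\F^m$.

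\begin{itemize}
\item[(F1)] Distinct polynomials of degree $\le d$ have agreement $\le d/q$.
\item[(F2)] If $q\ge5d/\beta^2$, at most $2/\beta$ polynomials of degree $\le d$ have
agreement $\ge\beta$ with a given function. Indeed, for $l=\lceil2/\beta\rceil$ of
them, inclusion--exclusion and (F1) would give $1\ge l\beta-l^2d/(2q)>1$.
\item[(F3)] (Low-degree test; a weak form of the main theorem of \cite{AS}, improved
in \cite{HKSS}.) There is an absolute constant $c_0$ with this property.
Let $f:\F^m\to\F$, $d\ge1$, $0<\gamma<1$, and $q\ge(2md/\gamma)^{c_0}$.
For $a,a'\in\F^m$ take the largest agreement of $v\mapsto f(a+va')$ with a univariate
polynomial of degree $\le d$. If its mean over uniform $a,a'$ is $\ge\gamma$, then $f$
has agreement $\ge(\gamma/(2md))^{c_0}$ with some polynomial of degree $\le d$.
\end{itemize}

A \trm{table} is any function from questions to answers, both being lists of field
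elements of prescribed lengths. A \trm{verifier} tosses coins and uses them to choose
one question for each of its tables. On seeing the answers, it accepts or rejects.
No time bounds are imposed, but all our constructions are computable from their
parameters.

\section{The Results.}

For \trm{examples} $e=(x_1,y_1,\dots,x_k,y_k)$ put
$D(e)=\{z:U_{x_i}(z)=y_i\text{ for all }i\}$. First we note the limit that the
Occam bound places on the gap of this infinite set.

\begin{prp}\label{P1} If the strings in $e$ have length $\le n$ and $D=D(e)$ is
nonempty, then $$\min_{z\in D}\K(z)\lel-\log\M(D)+\I(e:\ch).$$\end{prp}

\prf $D$ contains a lookup table of length $O(n)$, so
$i=\lceil-\log\M(D)\rceil=O(n)$. From $e$ and $i$ we can find, by enumeration, a
finite $D'\subset D$ with $\M(D')>2^{-i-1}$. Hence $\K(e)\gel\K(D')+\K(e|D')$, while
$\K(e|\ch)\lel\K(D'|\ch)+\K(e|D')$. So $\I(D':\ch)\lel\I(e:\ch)$.
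Theorem~1 of \cite{L} says that a finite nonempty $D'$ has a member of complexity at
most $m+O(\log(m+2))$, where $m=-\log\M(D')+\I(D':\ch)$.\qed

\vspace{1pc}
We now build examples with a large gap. Fix $k\ge4$ and let $\delta$ be a large
integer. Put
$$j=k-3,\qquad s=\lceil\delta^{1/j}\rceil,\qquad W=2^\delta,$$
and let $q$ be the least prime above $W^C$. Call a quantity \trm{moderate} if it is
at most $W^c$ for a constant $c$ that does not depend on $C$. The proofs need $q$ to
exceed finitely many moderate quantities, and the constant $C$ is fixed accordingly.
A field element takes $O(\delta)$ bits.

An \trm{$(m,d,t)$-reader} is a verifier that is given $t$ points of $\F^m$, and
outputs $t$ field elements when it accepts. It must have two properties.

{\em Completeness.} For each $m$-variate polynomial $Q$ of degree $\le d$ there are
tables, computable from $Q$, with which the reader always outputs the values of $Q$
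at the given points.

{\em Soundness.} Any tables whatever have a \trm{list}, of moderate size, of
polynomials of moderate degree, with the following property. For any $t$ points,
with probability $1-O(1/W)$ the reader either rejects or outputs the values at these
points of one polynomial in the list. The list does not depend on the points.

\begin{lem}\label{L1} For fixed $t$ and any $m\le W$ there is an $(m,W^2,t)$-reader
with $j+2$ tables. Its questions have $O(m+s)$ field elements. Its answers have
$O(s^2)$ field elements in all, and this number does not depend on $m$.\end{lem}

\prf We combine three constructions. In each of them $m$ and $d$ are moderate and $t$
is bounded.

{\em Direct reading.} A $(2,d,t)$-reader can use one table with an empty question,
whose answer gives all $O(d^2)$ coefficients of the polynomial. The list has one
member.

{\em Adding variables.} Let $B=\lceil(d+1)^{1/s}\rceil$ and
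$$\psi(u,v)=(u,u^B,\dots,u^{B^{s-1}},\ v,v^B,\dots,v^{B^{s-1}}).$$
Writing exponents in base $B$ represents any bivariate polynomial of degree $\le d$
as $G\circ\psi$ with $\deg G\le2sB$. So a $(2s,2sB,t)$-reader, applied to the
$\psi$-images of the points, is a $(2,d,t)$-reader. Its list is obtained by composing
with $\psi$. This multiplies degrees by at most $B^s\le2^s(d+1)$, which is moderate
since $s\le\delta$.

{\em Restricting to a surface.} From an inner $(2,(t+1)d,t+1)$-reader we make an
$(m,d,t)$-reader with one more table $f:\F^m\to\F$. Given points $a_1,\dots,a_t$, let
$\kappa(u)$ be the curve of degree $<t$ with $\kappa(i)=a_i$. Choose uniform
$a,a'\in\F^m$ and put
$$\varphi(u,v)=\kappa(u)+(a+va')\prod_{i=1}^t(u-i).$$
Then choose a uniform $(u,v)\in\F^2$. Run the inner reader on the points
$(1,0),\dots,(t,0),(u,v)$, putting the coefficients of $\varphi$ before each of its
questions. Thus each $\varphi$ has its own inner tables. Accept if the inner reader
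does and its last value equals $f(\varphi(u,v))$. Output the first $t$ values.
For completeness take $f=Q$, and for each $\varphi$ the inner tables of
$Q\circ\varphi$.

For soundness, let $\mathcal L_\varphi$ be the list of the inner tables for $\varphi$.
Let $\Lambda$ and $\bar d\ge1$ be the moderate bounds on its size and degrees. Put
$$\gamma=1/(W\Lambda),\qquad \beta=\tfrac12(\gamma/(2m\bar d))^{c_0}.$$
The new list $\mathcal L$ consists of all polynomials of degree $\le\bar d$ that have
agreement $\ge\beta$ with $f$. By (F2) its size is at most $2/\beta$, which is moderate.

Call $p\in\F^m$ {\em explained} if $f(p)=Q(p)$ for some $Q\in\mathcal L$. Let $f'$
equal $f$ at unexplained points, and equal the $(\bar d+1)$-th power of the first
coordinate at explained ones. Consider any polynomial of degree $\le\bar d$. The
unexplained points where it equals $f'$ form a fraction $<\beta$ of $\F^m$; there are
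none if it is in $\mathcal L$. The explained ones form a fraction
$\le(\bar d+1)/q\le\beta$. So by (F3), the mean best agreement of $f'$ on a random
line with polynomials of degree $\le\bar d$ is below $\gamma$.

Apart from an event of probability $O(1/W)$, acceptance means that the inner values
are those of some $g\in\mathcal L_\varphi$ with $g(u,v)=f(\varphi(u,v))$.
If $g=Q\circ\varphi$ for some $Q\in\mathcal L$, the output is
$Q(a_1),\dots,Q(a_t)$, as required. Otherwise one of two events occurs.
\begin{itemize}
\item The point $\varphi(u,v)$ is explained. Then some $g\in\mathcal L_\varphi$ and
some $Q\circ\varphi\ne g$, $Q\in\mathcal L$, coincide at $(u,v)$. For each $\varphi$,
(F1) bounds the probability of this by $\Lambda|\mathcal L|(t+1)\bar d/q\le1/W$.
\item The point is unexplained. Then $g(u,v)=f'(\varphi(u,v))$ for some
$g\in\mathcal L_\varphi$. For each fixed $u\notin\{1,\dots,t\}$, the line
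$v\mapsto\varphi(u,v)$ has uniform independent origin and direction, and each
$g(u,\cdot)$ has degree $\le\bar d$. So the probability is at most
$\Lambda\gamma+t/q=O(1/W)$.
\end{itemize}
This proves soundness.

{\em Assembly.} Restrict to a surface. Then $j$ times add variables and restrict to a
surface. Finally read directly. This uses $j+2$ tables. The first bivariate degree has
logarithm $O(\delta)$. Each of the $j$ rounds replaces the bivariate degree $d$ by
$d'$ with $\log d'\le(\log d)/s+\log s+O(1)$. Since $s^j\ge\delta$, the last degree is
$O(s)$. So the last answer has $O(s^2)$ elements, and each other answer has one.
A question consists of at most $j+1$ surfaces and one point, which is $O(m+s)$
elements.\qed

\vspace{1pc}
The next lemma enforces a blacklist $L$ on a table that does not depend on $L$.

\begin{mlem} There are numbers $A=O(s^2\delta)$ and $h=O(s^2)$ with
$h\delta\ge A+2\delta+5$ for which the following holds. Let
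$\Sigma=\{0,\dots,W-1\}^h$. Each $L\subset\Sigma$ has a verifier $V_L$ with $k$ tables.
Its questions have $O(s^2\delta)$ bits, its answers have $A$ bits in all, and its first
table is a function $\F\to\F$. Moreover:
\begin{itemize}
\item[(i)] Each $\sigma\in\Sigma\setminus L$ has \trm{honest} tables, computable from
$\sigma$ and $L$, that $V_L$ always accepts. The first of them depends only on $\sigma$.
\item[(ii)] From each $\Theta:\F\to\F$ one can compute a set of at most
$2^{-A-2\delta-5}|\Sigma|$ \trm{suspects} in $\Sigma$. If $L$ contains them all and the
first table is $\Theta$, then $V_L$ accepts with probability $O(1/W)$, whatever the
other tables are.
\end{itemize}\end{mlem}

\paragraph{Informal proof outline:} The first table is a Reed--Solomon encoding of
$\sigma$. A polynomial $P$ represents the indicator of $L$. That $P(\sigma)=0$ is
witnessed by a few polynomial identities, and the reader checks them at a random
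point. Dishonest tables act like a short list of polynomials. Each of those either
breaks an identity, or encodes some $\sigma\notin L$ and then rarely agrees with the
first table. The answers do not grow with $h$. So we can make $\sigma$ longer than all
the answers together, and this leaves room for the blacklist.

\paragraph{Formal proof:} We choose $h$ at the end. Let $P(X)$, $X=(X_1,\dots,X_h)$, be
the polynomial of degree $<W$ in each variable that equals $1$ on $L$ and $0$ on
$\Sigma\setminus L$. Let $X(T)$ be the polynomial of degree $<h$ in $T$, linear in $X$,
with $X(i)=X_i$ for $i=1,\dots,h$. Define $\sigma(T)$ in the same way. Put
$$Z(T)=\prod_{i=1}^h(T-i),\qquad V(Y)=\prod_{a=0}^{W-1}(Y-a).$$
Consider these identities on polynomials $S(T)$, $G(T,X)$, $J(T,X)$, $R(T,X)$, $R'(T)$:
\begin{equation}\label{id}\begin{gathered}
V(S(T))=Z(T)R'(T),\qquad J(0,X)=0,\qquad J(h,X)=P(X),\\
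J(T,X)-J(T-1,X)-(X(T)-S(T))\,G(T,X)=Z(T)R(T,X).
\end{gathered}\end{equation}

Suppose they hold, and let $\sigma=(S(1),\dots,S(h))$. The first identity gives
$\sigma\in\Sigma$. Summing the last over $T=1,\dots,h$ gives
$P(X)=\sum_i(X_i-\sigma_i)G(i,X)$. So $P(\sigma)=0$, that is, $\sigma\notin L$.

Conversely, let $\sigma\in\Sigma\setminus L$. Expanding $P$ around $\sigma$ gives
$P=\sum_i(X_i-\sigma_i)P_i(X)$ with $\deg P_i\le hW$. Take $S(T)=\sigma(T)$.
Interpolate in $T$ to get $G(i,X)=P_i(X)$ for $1\le i\le h$, and
$J(i,X)=\sum_{l\le i}(X_l-\sigma_l)P_l(X)$ for $0\le i\le h$. The left sides of the
first and last identities then vanish at $T=1,\dots,h$. So they are divisible by $Z$,
which defines $R'$ and $R$. All these degrees are $O(hW)$.

Any polynomial $Q(I,T,X)$ in $h+2$ variables defines five polynomials
$$S=Q(1,T,0),\quad G=Q(2,T,X),\quad J=Q(3,T,X),\quad R=Q(4,T,X),\quad R'=Q(5,T,0).$$
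By interpolation in $I$, the five just constructed come from a $Q$ of degree $\le W^2$.

The verifier $V_L$ picks uniform $T\in\F$ and $X\in\F^h$. Checking (\ref{id}) at
$(T,X)$ takes eight values of $Q$, and it obtains them from the $(h+2,W^2,8)$-reader
of Lemma~\ref{L1}. It also asks the first table the question $T$. It accepts if the
reader accepts, the four equations hold, and the first answer equals the value read
for $S(T)$. There are $j+3=k$ tables. The total answer length $A=O(s^2\delta)$ does not
depend on $h$. For (i), take $\sigma(T)$ as the first table, and the reader's tables
for the above $Q$ as the others.

For (ii), let $\Lambda$ and $\bar d$ be the reader's bounds on list size and degree.
Consider the univariate $S$ of degree $\le\bar d$ that have agreement
$\ge1/(W\Lambda)$ with $\Theta$. By (F2) there are at most $2W\Lambda$ of them. The
suspects are those of their vectors $(S(1),\dots,S(h))$ that lie in $\Sigma$.

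Let $L$ contain the suspects, and fix the other tables. Apart from an event of
probability $O(1/W)$, acceptance requires that the values of some $Q$ in the reader's
list pass all the checks. This list does not depend on $(T,X)$. If $Q$ violates an
identity in (\ref{id}), it passes with probability at most $1/(W\Lambda)$ by (F1),
since the identities have moderate degree. If $Q$ satisfies them all, its vector
$(S(1),\dots,S(h))$ lies in $\Sigma\setminus L$ and so is not a suspect. Then
$S(T)=\Theta(T)$ has probability below $1/(W\Lambda)$. Summing over the list bounds
the acceptance probability by $O(1/W)$.

Finally, $|\Sigma|=2^{h\delta}$ and $\log(2W\Lambda)=O(\delta)$. The moderate bounds
used only $h+2\le W$. So we can choose $h=O(s^2)$ with
$h\delta\ge A+2\delta+5+\log(2W\Lambda)$.\qed

\begin{thr}\label{T1} Fix $k\ge4$. For all large $n$ there are examples
$e=(x_1,y_1,\dots,x_k,y_k)$ made of strings of length $\le n$, and numbers $b\le n$ and
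$g=\Theta(n^{1-2/(k-1)})$, such that:
\begin{itemize}
\item[(a)] $-\log\M(D(e))\lel b$.
\item[(b)] Every $z$ with $\K(y_i|x_i,z)\le g$ for all $i$ has $\K(z)>b+g$.
\item[(c)] For all but a $1/n$ fraction of $\alpha\in\{0,1\}^n$, some $z$ has
$|z|\lel b$ and $\K(y_i|x_i,z,\alpha)\lel0$ for all $i$.
\end{itemize}
In particular, the Occam gap of $D(e)$ is $\gel g$.\end{thr}

\prf All lengths below are $O(s^2\delta)=O(\delta^{1+2/j})$. So we can choose
$\delta=\Theta(n^{j/(j+2)})=\Theta(n^{1-2/(k-1)})$ to make them, and $2h\delta$, at most
$n$. Put $g=\lfloor\delta/(k+2)\rfloor$.

{\em The blacklist.} Each pair of strings $w,p$ with $|w|\le A+2+\delta$ and
$|p|\le\delta$ defines a partial function $T\mapsto U_{(T,U(w))}(p)$ on $\F$. Make it a
table by replacing undefined or ill-formed values with $0$. There are fewer than
$2^{A+2\delta+4}$ such tables. Let $L$ be the set of all their suspects, so that
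$|L|\le|\Sigma|/2$. Let $\omega$ be the number of triples $(w,p,T)$ for which the
computation halts. It has $A+O(\delta)$ bits. From $\omega$ and $\delta$ we can compute
all these tables, by waiting for $\omega$ computations to halt, and hence compute $L$.

{\em The examples.} Run $V_L$ with uniform coins $\rho$ on the honest tables of a uniform
$\sigma\in\Sigma\setminus L$. Let $x_1$ be the first question. For $i>1$ let $x_i$ consist
of $i$, $\omega$ and the $i$-th question. Let $y=(y_1,\dots,y_k)$ be the answers. The
\trm{level} of the outcome $(\rho,y)$ is the integer $b\ge0$ with
$$2^{-b}\le\Pr(y\mid\rho)<2^{1-b}.$$
There are at most $2^A$ values of $y$, so the level exceeds $A+2$ with probability at most
$1/4$.

Fix $b\le A+2$. A \trm{forgery} is a tuple $(w,p_1,\dots,p_k)$ with $|w|\le b+g$ and
$|p_i|\le g$. It defines $k$ tables, the $i$-th giving the answer $U_{(x_i,U(w))}(p_i)$,
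with defaults as before. The suspects of its first table are in $L$. By (ii), $V_L$
accepts these tables for only an $O(1/W)$ fraction of the coins $\rho$.

If an outcome $(\rho,y)$ of level $b$ violates (b), then some forgery gives exactly the
answers $y$ on the coins $\rho$. These answers are accepted, because they are honest.
A forgery and $\rho$ determine $y$, and there are $O(2^{b+(k+1)g})$ forgeries. So the
outcomes of level $b$ that violate (b) have total probability
$$O(2^{b+(k+1)g})\cdot O(1/W)\cdot2^{1-b}=O(2^{-\delta/(k+2)}).$$
The sum of this over $b\le A+2$ tends to $0$. Hence some outcome of positive probability
has level $b\le A+2$ and satisfies (b). Fix it.

{\em The consistent hypotheses.} Let $E$ be the set of $\sigma\in\Sigma\setminus L$ whose
honest tables answer $y$ on the coins $\rho$. Then $|E|\ge2^{-b-1}|\Sigma|$. One algorithm,
given $\delta$, $\sigma\in E$ and $x_i$, computes $y_i$. For $i=1$ it needs only $\sigma$,
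and for $i>1$ it first recovers $L$ from $\omega$. So distinct $\sigma\in E$ give distinct
programs in $D(e)$, each of complexity $\lel h\delta=\log|\Sigma|$. This proves (a).

For (c), identify $\Sigma$ with the field of size $2^{h\delta}$, and read two elements
$\alpha_1,\alpha_2$ of it from the first $2h\delta$ bits of $\alpha$. Let $z$ range over the
first $2^{b+1}n$ elements of this field; there are that many, since
$h\delta\ge b+2\delta$. The points $\alpha_1z+\alpha_2$ are uniform and pairwise independent,
and on average at least $n$ of them lie in $E$. By Chebyshev's inequality they all miss $E$
with probability at most $1/n$. Any $z$ whose point lies in $E$ satisfies (c).

The last claim follows from (a) and (b), since each $z\in D(e)$ has
$\K(y_i|x_i,z)=O(1)$.\qed

\vspace{1pc}
To pass from a tuple to a pair, we pack the tuple into one string $X$. A second string $Y$
then marks the parts of $X$, so that complexities alone can recognize them.

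\begin{lem}\label{L2} Fix $r$. Let $u_1,\dots,u_r$ have length $\le n$, and let $\theta\le n$
be an integer with $\log n=o(\theta)$. There are strings $X,Y,v_1,\dots,v_r$ of length $O(n)$
such that $v_i$ is $u_i$ paired with $O(\theta)$ further bits, $\K(v_i|X)=O(1)$, and for each
$i$ and each string $v$ the conditions
$$\K(v|X)\le\theta,\qquad\K(v)\le\K(v_i)+\theta,\qquad\K(Y|v)\le\K(Y|v_i)+\theta$$
imply $\K(v|u_i)+\K(u_i|v)=O(\theta)$.\end{lem}

\prf Put $\theta_l=c^l\theta$ and $\Gamma=\theta_1+\dots+\theta_r$, for a large constant $c$.
Until $c$ is chosen, the constants in $O(\theta)$ are independent of it.

Let $v_i=(u_i,w_i)$ with $w_i$ incompressible given $u_i$, so that
$\K(v_i)\sim\K(u_i)+|w_i|$. Choose the lengths $|w_i|$ in turn from
$0,10\Gamma,\dots,10(r-1)\Gamma$, keeping the numbers $\K(u_i)+|w_i|$ at least $5\Gamma$
apart. This is possible because each earlier number excludes at most one length.
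Renumber so that $\K(v_{l+1})\ge\K(v_l)+4\Gamma$ for all $l<r$. Let $X=(v_1,\dots,v_r)$.

Encode the $v_l$ as elements of the field of size $2^N$, where $\Gamma\le N=O(n)$. Choose
multipliers $m=(m_1,\dots,m_r)$ in this field with $\K(m|X)\ge rN$. Let the fingerprint $f_l$
be the first $\theta_l$ bits of $m_lv_l$, and let $Y=(m,f_1,\dots,f_r)$. Then
\begin{equation}\label{up}\K(Y|v_i)\lel rN+\Gamma-\theta_i.\end{equation}

Let $v$ satisfy the three conditions. The first gives $\K(m|X,v)\ge rN-O(\theta)$. We claim
that for each $l$,
\begin{equation}\label{fp}
\K(v_l|v)\ge2\Gamma\quad\Longrightarrow\quad\K(f_l|v,m,f_1,\dots,f_{l-1})\ge\theta_l-O(\theta).
\end{equation}
Let $a$ consist of $v$, the multipliers other than $m_l$, and $f_1,\dots,f_{l-1}$. Put
$\mu=\K(v_l|a)$. Given $v$, the multipliers have $O(\theta)$ information about $v_l$, and the
fingerprints have at most $\Gamma$ bits. So the premise of (\ref{fp}) gives
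$\mu\ge\Gamma-O(\theta)\ge\theta_l-O(\theta)$. Since $(v_l,a)$ is computable from $X$, $v$,
the other multipliers and $O(\log n)$ bits, we have $\K(m_l|v_l,a)\ge N-O(\theta)$. By symmetry
of information,
\begin{equation}\label{lo}\K(v_l|a,m_l)\ge\mu-O(\theta).\end{equation}

At most $2^\mu$ field elements have complexity $\le\mu$ given $a$. Under a random multiplier,
each of them other than $v_l$ gets the same fingerprint as $v_l$ with probability
$2^{-\theta_l}$. So at most $2^{N-\tau}$ multipliers produce more than $2^{\mu-\theta_l+\tau}$
such collisions. These multipliers can be enumerated from $v_l$, $a$ and $O(\log n)$ bits.
Hence $m_l$ is not among them for a suitable $\tau=O(\theta)$, and
$$\K(v_l|a,m_l,f_l)\le\max(\mu-\theta_l,0)+O(\theta).$$
Comparing with (\ref{lo}) gives $\K(f_l|a,m_l)\ge\min(\mu,\theta_l)-O(\theta)$, which proves
(\ref{fp}).

Suppose that $\K(v_l|v)\ge2\Gamma$ for all $l\ge i$. By (\ref{fp}) and the chain rule,
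$\K(Y|v)\ge rN+\sum_{l\ge i}\theta_l-O(\theta)$. Together with (\ref{up}) and the third condition,
this gives $\theta_i\le\sum_{l<i}\theta_l+O(\theta)$. Choose $c$ so large that this is false.

So $\K(v_l|v)<2\Gamma$ for some $l\ge i$. By the second condition,
$\K(v_l)\lel\K(v_i)+\theta+2\Gamma$, which forces $l=i$. Then also
$\K(v|v_i)\sim\K(v)+\K(v_i|v)-\K(v_i)\le\theta+2\Gamma$. With $c$ now fixed, $\Gamma$ and $|w_i|$
are $O(\theta)$, and the lemma follows.\qed

\begin{thr}\label{T2} Fix $k\ge4$, and let $(r,m)$ be either $(2k,1)$ or $(2,2k+1)$. For all
large $n$ there is an $r$-tuple $u$ of strings of length $O(n)$ such that all but a $2/n$
fraction of oracles $\alpha\in\{0,1\}^n$ have both of these properties:
\begin{itemize}
\item[(a)] $\I(u:\alpha)=O(\log n)$.
\item[(b)] For some $m$-tuple $z$ of strings of length $O(n)$, the profile of $(u,z)$ given
$\alpha$ is at distance $\Omega(n^{1-2/(k-1)})$ from the unconditional profile of $(u,z')$, for
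every $m$-tuple $z'$.
\end{itemize}\end{thr}

\prf The mean of $2^{-\K(u|\alpha)}$ over $\alpha$ is, given $n$, a lower semicomputable
semimeasure in $u$. So it is at most $n^{O(1)}2^{-\K(u)}$. By Markov's inequality, (a) fails
for at most a $1/n$ fraction of oracles, whatever $u$ is. For (b), take $e,b,g$ from
Theorem~\ref{T1}, and let $\alpha$ and $z_0$ be as in its part (c).

In the first case let $u=e$ and $z=z_0$. Suppose the profile of $(e,z')$ is within $g/3$ of the
profile of $(e,z_0)$ given $\alpha$. Then $\K(z')\lel b+g/3$ and $\K(y_i|x_i,z')\lel2g/3$ for all
$i$. This contradicts Theorem~\ref{T1}(b).

In the second case apply Lemma~\ref{L2} to the $2k$ strings of $e$, with
$\theta=\lfloor g/c_1\rfloor$ for a large constant $c_1$. Let $u=(X,Y)$ and
$z=(v_1,\dots,v_{2k},z_0)$. Suppose the profile of $(X,Y,v'_1,\dots,v'_{2k},z'_0)$ is within
$\theta/3$ of the profile of $(u,z)$ given $\alpha$. Adding $\alpha$ to a condition cannot raise a
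complexity by more than $O(1)$. So each $v'_l$ satisfies the three conditions of the lemma for the
index $l$. Hence $v'_l$ and the corresponding string of $e$ have complexity $O(\theta)$ given each
other.

Let $v_l$ and $v_{l'}$ be the padded versions of $x_i$ and $y_i$. Then
$\K(v_{l'}|v_l,z_0,\alpha)=O(\theta)$. By the closeness of the profiles,
$\K(v'_{l'}|v'_l,z'_0)=O(\theta)$, and therefore $\K(y_i|x_i,z'_0)=O(\theta)$. Also
$\K(z'_0)\le b+\theta$. The constants here do not depend on $c_1$. For large $c_1$ this again
contradicts Theorem~\ref{T1}(b).\qed

\vspace{1pc}
The same proof applies to an infinite random oracle, of which only the first $n$ bits are used.

\end{document}
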